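\documentclass{birkjour}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A linear algebra proof of the Lidskii formulae for Dixmier traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulae of Sedaev, Sukochev and Zanin which express Dixmier and Connes-Dixmier traces on Marcinkiewicz ideals through eigenvalues. Non-normal operators are handled by one matrix inequality, which follows from Gram-Schmidt orthogonalisation. Neither subharmonic functions nor commutator subspaces are needed.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{Dixmier traces on the Dixmier-Macaev ideal}

Integration in noncommutative geometry \cite{Connes} uses traces on the ideal $\mathcal{M}_{1,\infty}$. This ideal consists of the compact operators $T$ on a separable infinite-dimensional complex Hilbert space $H$ whose singular values satisfy $\sum_{k\leq n}s_k(T)=O(\log(n+1))$.

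A \emph{generalised limit} is a state on $l_\infty$ (or on $L_\infty(0,\infty)$) which annihilates the elements tending to zero at infinity. Dixmier \cite{Dixmier} observed that, for a dilation invariant generalised limit $\omega$, the functional
$$\tau_\omega(A)=\omega\Big(\frac1{\log(n+1)}\sum_{k=1}^ns_k(A)\Big),\quad 0\leq A\in\mathcal{M}_{1,\infty},$$
is additive. Its linear extension is a \emph{Dixmier trace}. It is a \emph{Connes-Dixmier trace} if there is a generalised limit $\gamma$ on $L_\infty(0,\infty)$ such that
\begin{equation}\label{CD}
\omega(x)=\gamma(M\tilde x),\quad\text{where}\quad \tilde x(t)=x_{\lfloor t\rfloor+1},\quad (Mf)(X)=\frac1{\log X}\int_1^Xf(t)\frac{dt}t.
\end{equation}

For a general $T$, the number $\tau_\omega(T)$ is thus defined by splitting $T$ into four positive operators. A Lidskii formula recovers it from the eigenvalues of $T$ itself. For compact $T$ and $\theta>0$ we write
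$$\Lambda_\theta(T)=\sum_{\lambda\in\sigma(T),\,|\lambda|>\theta}\lambda,$$
where eigenvalues are counted with algebraic multiplicity.

\subsection{Earlier proofs in \cite{SSZ,Kalton,LSZ,SZ}}

Azamov and Sukochev \cite{AS} obtained a Lidskii formula for $M$-invariant $\omega$ and operators with $s_n(T)=O(1/n)$. Sedaev, Sukochev and Zanin \cite{SSZ} treated all Dixmier traces and all operators in the ideal. They pass from positive operators to normal ones, and then use Ringrose's theorem \cite{Ringrose} to write $T$ as a normal operator plus a quasi-nilpotent one. The latter is a sum of commutators by a theorem of Kalton \cite[Theorem 3.3]{Kalton}, which relies on \cite{DFWW}.

The analytic core of that argument is \cite[Theorem 2.7]{Kalton}, a comparison of $\Re\Lambda_\theta(T)$ with $\Lambda_\theta(\Re T)$. Using this estimate directly gives the shortest earlier route known to us. Its proof, however, requires a specially constructed subharmonic function, the plurisubharmonicity of spectral sums, and an average over the operators $T+e^{it}T^*$. The later treatments \cite[Chapter 5]{LSZ} and \cite{SZ} rest on Kalton's method. The recent papers \cite{APRS,NPS} prove asymptotic additivity of eigenvalue sums for ideals of weak type on Banach spaces. They too use subharmonicity, together with regularised determinants and Jensen's formula.

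\subsection{Statement of main results}

We give a new proof of both Lidskii formulae of \cite{SSZ}. On $\mathcal{M}_{1,\infty}$ they read as follows.

\begin{thm}[\cite{SSZ}]\label{intro thm}
Let $T\in\mathcal{M}_{1,\infty}$. Every Dixmier trace satisfies
$$\tau_\omega(T)=\omega\Big(\frac{\Lambda_{\log(n)/n}(T)}{\log n}\Big),$$
and every Connes-Dixmier trace satisfies
$$\tau_\omega(T)=\omega\Big(\frac{\Lambda_{1/n}(T)}{\log n}\Big).$$
\end{thm}

These are special cases of Theorems \ref{main} and \ref{main CD}, which have the full generality of \cite[Theorems 31 and 14]{SSZ}. The second formula can fail for other Dixmier traces \cite[Theorem 5]{SSZ}; we do not revisit that example.

The new ingredient is the proof of Theorem \ref{key}, which takes over the role of Kalton's estimate. It compares $\Lambda_\theta(T)$ with the trace of any finite rank operator $F$ close to $T$. We put $T$ in triangular form and construct a triangular matrix $K$ of controlled trace norm which acts almost as the identity on $F$. The number $\Tr(TK)$ is then close to both $\Tr F$ and $\Lambda_\theta(T)$. Apart from linear algebra, this uses only the continuity of the eigenvalues of a compact operator.

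Several ideas here have precedents. Triangular forms were used to prove the classical Lidskii theorem by Erdos \cite{Erdos} and Power \cite{Power}, and $K$ is a quantitative version of the triangular approximate identities of \cite{ErdosDensity}. The matrix $W$ of Lemma \ref{GS} is the analogue, in the sense of Arveson \cite{Arveson}, of an outer function with modulus $(1+|f|^2)^{-1/2}$. Truncation by outer functions is a standard device in Hardy spaces (see e.g.\ \cite{Bourgain}). Computing traces from finite rank approximants is central to Pietsch's work \cite{Pietsch}. Our treatment of positive operators condenses that of \cite{SSZ}, from which we take the bounds on the counting function and the substitution in Section \ref{CD section}. No result of these papers is assumed.

\subsection{Marcinkiewicz ideals and notation}

Let $\Psi$ be the set of increasing, concave, unbounded functions $\psi$ on $[0,\infty)$ which are $O(t)$ at zero and $o(t)$ at infinity. For compact $A$, put
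$$s_A(x)=s_{\lfloor x\rfloor+1}(A),\quad \Phi_A(t)=\int_0^ts_A(x)dx,\quad n_A(\theta)=\#\{k:s_k(A)>\theta\}.$$
The function $\Phi_A$ is concave and nondecreasing. If $A\geq0$, then $\Lambda_\theta(A)=\Phi_A(n_A(\theta))$.

For $\psi\in\Psi$, the Marcinkiewicz ideal $\mathcal{M}_\psi$ consists of the compact operators with
$$\|A\|_\psi:=\sup_{n\geq1}\frac{\Phi_A(n)}{\psi(n)}<\infty.$$
Since $\Phi_A$ is affine between consecutive integers and $\psi$ is concave, we have $\Phi_A(t)\leq\|A\|_\psi\psi(t)$ for all $t>0$.

Let $\omega$ be a dilation invariant generalised limit. If the functional
$$\tau_\omega(A)=\omega\Big(\frac{\Phi_A(n)}{\psi(n)}\Big),\quad 0\leq A\in\mathcal{M}_\psi,$$
is additive, its linear extension is called a Dixmier trace on $\mathcal{M}_\psi$. It is a Connes-Dixmier trace if, in addition, $\omega$ has the form \eqref{CD}. We shall use the additivity, but not the dilation invariance. Finitely many terms of a sequence do not affect $\omega$ and will be ignored. Theorem \ref{intro thm} corresponds to $\psi(t)=\log t$ for $t\geq e$ and $\psi(t)=t/e$ for $t\leq e$.

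The operator, trace and Hilbert-Schmidt norms are denoted by $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. For matrices, we use the inequalities
$$\sum_k|X_{kk}|\leq\|X\|_1,\quad \|XY\|_1\leq\|X\|_1\|Y\|,\quad \|XY\|_1\leq\|X\|_2\|Y\|_2.$$

We also use the continuity of eigenvalues \cite[Chapter IV, \S3.5]{Kato} in the following form. Suppose that compact operators $T_j$ converge in norm to $T$, and that $T$ has no eigenvalue of modulus $\theta>0$. Then the eigenvalues of $T_j$ in $\{|\lambda|>\theta\}$ converge, with multiplicities, to those of $T$. In particular, $\Lambda_\theta(T_j)\to\Lambda_\theta(T)$.

\section{Lidskii formula with an error term}

In this section, we compare $\Lambda_\theta(T)$ with the trace of a finite rank approximant of $T$.

\begin{lem}\label{GS}
For every complex $d\times d$ matrix $F$ there is an upper triangular matrix $W$, with diagonal entries $w_k\in(0,1]$, such that $\|W\|\leq1$, $\|FW\|\leq1$ and
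$$\|1-W\|_2^2\leq2\sum_k(1-w_k)\leq\log\det(1+F^*F).$$
\end{lem}

\begin{proof}
Apply the Gram-Schmidt process to the standard basis, using the inner product $\langle x,y\rangle+\langle Fx,Fy\rangle$. Take the resulting vectors as the columns of $W$. Then $W$ is upper triangular, $w_k>0$, and
$$W^*(1+F^*F)W=1.$$
Hence $W$ and $FW$ are contractions, and $\det(1+F^*F)=\prod_kw_k^{-2}$. Finally,
$$\|1-W\|_2^2=\Tr(1-W-W^*+W^*W)\leq2\sum_k(1-w_k)\leq-2\sum_k\log w_k.\qedhere$$
\end{proof}

\begin{thm}\label{key}
Let $T$ be a compact operator and let $\theta>0$. If $F$ has rank at most $m$ and $\|T-F\|\leq\theta/2$, then
$$|\Lambda_\theta(T)-\Tr F|\leq7m\theta+3\sqrt{m\theta\|F\|_1}.$$
\end{thm}

\begin{proof}
Suppose first that $T$ and $F$ are matrices. By scaling, we may take $\theta=1$. Choose an orthonormal basis in which $T$ is upper triangular, with diagonal entries $\lambda_k$. Take $W$ from Lemma \ref{GS} in this basis, and set
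$$K=(1-W)^2,\qquad L=\log\det(1+F^*F).$$
Then $\|K\|_1\leq\|1-W\|_2^2\leq L$. Also $\|FW\|_1\leq m$, because $FW$ is a contraction of rank at most $m$. The identity $F-TK=FW(2-W)-(T-F)K$ therefore gives
\begin{equation}\label{first}
|\Tr F-\Tr(TK)|\leq3m+L/2.
\end{equation}

On the other hand, $T$ and $W$ are both upper triangular, so
$$\Tr(TK)=\sum_k\lambda_k(1-w_k)^2.$$
We compare this with $\Lambda_1(T)$ term by term. If $|\lambda_k|\leq1$, the $k$-th term has modulus at most $1-w_k$. Let $|\lambda_k|>1$ and put $a_k=|(FW)_{kk}|$. The $k$-th diagonal entry of $TW=FW+(T-F)W$ shows that $2|\lambda_k|w_k\leq2a_k+1$. Since $|\lambda_k|w_k\geq w_k$, it follows that $|\lambda_k|w_k\leq2a_k+1-w_k$. Thus
$$|\lambda_k-\lambda_k(1-w_k)^2|\leq2|\lambda_k|w_k\leq4a_k+2(1-w_k).$$
Summing over $k$, we obtain
\begin{equation}\label{second}
|\Tr(TK)-\Lambda_1(T)|\leq4\|FW\|_1+2\sum_k(1-w_k)\leq4m+L.
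\end{equation}
The matrix case follows from \eqref{first} and \eqref{second}, because $\log(1+x^2)\leq2\log(1+x)\leq2\sqrt x$ for $x\geq0$, and so
$$L=\sum_{k\leq m}\log(1+s_k(F)^2)\leq2\sum_{k\leq m}\sqrt{s_k(F)}\leq2\sqrt{m\|F\|_1}.$$

In general, take finite rank orthogonal projections $P_j\uparrow1$ with $P_jFP_j=F$. The matrix case applies to $P_jTP_j$ and $F$, and $P_jTP_j\to T$ in norm. By the continuity of eigenvalues, the inequality holds for $T$ with any $\theta'>\theta$ which is not the modulus of an eigenvalue. Now let $\theta'\downarrow\theta$, noting that eventually $\Lambda_{\theta'}(T)=\Lambda_\theta(T)$.
\end{proof}

\section{Adjusted Lidskii formula for Dixmier traces}

In this section, $\psi\in\Psi$ and $\tau_\omega$ is a Dixmier trace on $\mathcal{M}_\psi$.

\begin{lem}\label{dilation}
If $0\leq A\in\mathcal{M}_\psi$ and $t>0$, then the sequence $\Phi_A(tn)/\psi(n)$ is bounded and
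$$\omega\Big(\frac{\Phi_A(tn)}{\psi(n)}\Big)=\tau_\omega(A).$$
\end{lem}

\begin{proof}
Boundedness follows from $\Phi_A(tn)\leq\max\{1,t\}\Phi_A(n)$. Call the left-hand side $f(t)$. The function $f$ is concave and nondecreasing. Identify $H^{\oplus j}$ with $H$. Then $A^{\oplus j}$ is a sum of $j$ positive operators with the same singular values as $A$, and $\Phi_{A^{\oplus j}}(n)=j\Phi_A(n/j)$. Additivity of $\tau_\omega$ gives $f(1/j)=f(1)$ for every $j\in\mathbb{N}$. By monotonicity $f$ is constant on $(0,1]$, and by concavity it cannot increase afterwards.
\end{proof}

The next lemma reduces both Lidskii formulae to a bound on the counting function of a positive operator.

\begin{lem}\label{criterion}
Let $0<\theta_n=O(\psi(n)/n)$. Suppose that for each $0\leq A\in\mathcal{M}_\psi$ there are numbers $u_n\geq\max\{n,n_A(\theta_n)\}$ such that the sequence $\Phi_A(u_n)/\psi(n)$ is bounded and $\omega(\Phi_A(u_n)/\psi(n))=\tau_\omega(A)$. Then, for every $T\in\mathcal{M}_\psi$, the sequence $\Lambda_{\theta_n}(T)/\psi(n)$ is bounded and
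$$\tau_\omega(T)=\omega\Big(\frac{\Lambda_{\theta_n}(T)}{\psi(n)}\Big).$$
\end{lem}

\begin{proof}
For $0\leq A\in\mathcal{M}_\psi$ and $0<t<1$, we have
\begin{align*}
\theta_nn_A(\theta_n)+\big(\Phi_A(u_n)-\Lambda_{\theta_n}(A)\big)&=\int_0^{u_n}\min\{s_A(x),\theta_n\}dx\\
&\leq tn\theta_n+\Phi_A(u_n)-\Phi_A(tn).
\end{align*}
Both summands on the left are nonnegative. After division by $\psi(n)$, the right-hand side is a bounded sequence, on which $\omega$ takes the value $t\,\omega(n\theta_n/\psi(n))$ by Lemma \ref{dilation}. Letting $t\to0$, we find
\begin{equation}\label{positive}
\omega\Big(\frac{\theta_nn_A(\theta_n)}{\psi(n)}\Big)=0,\qquad\omega\Big(\frac{\Lambda_{\theta_n}(A)}{\psi(n)}\Big)=\tau_\omega(A),
\end{equation}
and both sequences are bounded.

Now write $8T=\sum_{j=0}^3i^jA_j$ with $0\leq A_j\in\mathcal{M}_\psi$, and put
$$F_n=\frac18\sum_{j=0}^3i^jA_j\chi_{(\theta_n,\infty)}(A_j),\qquad m_n=\sum_{j=0}^3n_{A_j}(\theta_n).$$
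Then $\|T-F_n\|\leq\theta_n/2$ and $F_n$ has rank at most $m_n$. By \eqref{positive}, we have $\|F_n\|_1=O(\psi(n))$ and $\omega(\Tr F_n/\psi(n))=\tau_\omega(T)$. Moreover, the sequence $\varepsilon_n=m_n\theta_n/\psi(n)$ is bounded and $\omega(\varepsilon_n)=0$. Theorem \ref{key} gives
$$\frac{|\Lambda_{\theta_n}(T)-\Tr F_n|}{\psi(n)}\leq C\sqrt{\varepsilon_n}$$
with $C$ independent of $n$. This finishes the proof, since $\omega(\sqrt{\varepsilon_n})\leq\omega(\varepsilon_n)^{1/2}=0$ by the Cauchy-Schwarz inequality.
\end{proof}

We can now prove the main theorem of \cite{SSZ}.

\begin{thm}\label{main}
Suppose that $\psi\in\Psi$ and $\limsup_{t\to\infty}\psi(2t)/\psi(t)<2$. Then every Dixmier trace $\tau_\omega$ on $\mathcal{M}_\psi$ satisfies
$$\tau_\omega(T)=\omega\Big(\frac1{\psi(n)}\sum_{\lambda\in\sigma(T),\,|\lambda|>\psi(n)/n}\lambda\Big),\quad T\in\mathcal{M}_\psi.$$
\end{thm}

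\begin{proof}
Put $\theta_n=\psi(n)/n$. By assumption, there is $q<1$ such that $\theta_{2n}\leq q\theta_n$ for all large $n$. Given $0\leq A\in\mathcal{M}_\psi$, choose $j\in\mathbb{N}$ with $q^j\|A\|_\psi\leq1$ and set $c=2^j$. For large $n$,
$$s_{cn}(A)\leq\frac{\Phi_A(cn)}{cn}\leq\|A\|_\psi\theta_{cn}\leq\theta_n,$$
so that $n_A(\theta_n)\leq cn$. In view of Lemma \ref{dilation}, Lemma \ref{criterion} applies with $u_n=cn$.
\end{proof}

\section{Lidskii formula for Connes-Dixmier traces}\label{CD section}

For the cut-off $1/n$, only the choice of $u_n$ changes.

\begin{thm}\label{main CD}
Suppose that $\psi\in\Psi$ and $\lim_{t\to\infty}\psi(t\psi(t))/\psi(t)=1$. Then every Connes-Dixmier trace $\tau_\omega$ on $\mathcal{M}_\psi$ satisfies
$$\tau_\omega(T)=\omega\Big(\frac1{\psi(n)}\sum_{\lambda\in\sigma(T),\,|\lambda|>1/n}\lambda\Big),\quad T\in\mathcal{M}_\psi.$$
\end{thm}

\begin{proof}
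Given $0\leq A\in\mathcal{M}_\psi$, fix $c>\max\{1,\|A\|_\psi,1/\psi(1)\}$ and put $u(t)=ct\psi(t)$. We check the hypothesis of Lemma \ref{criterion} for $\theta_n=1/n$ and $u_n=u(n)\geq n$.

Since $\psi$ is unbounded, the assumption implies $\psi(ct)/\psi(t)\to1$. Consequently,
$$\psi(u(t))/\psi(t)\to1,\qquad\log\psi(t)=o(\log t).$$
If $n_A(1/n)>u(n)$, then $c\psi(n)=u(n)/n\leq\Phi_A(u(n))\leq\|A\|_\psi\psi(u(n))$, which is impossible for large $n$. Thus $n_A(1/n)\leq u(n)$ eventually.

The function $a=\Phi_A/\psi$ takes values in $[0,\|A\|_\psi]$, and
$$\frac{\Phi_A(n)}{\psi(n)}\leq\frac{\Phi_A(u(n))}{\psi(n)}=a(u(n))+o(1).$$
It therefore remains to show that $\omega(a(u(n)))\leq\omega(a(n))$. Concavity of $\Phi_A$ and $\psi$ gives $|a(t')-a(t)|\leq\|A\|_\psi(t'/t-1)$ for $t\leq t'$. Hence the step functions associated in \eqref{CD} with these two sequences differ from $a\circ u$ and $a$, respectively, by $o(1)$. Since $u'(t)/u(t)\geq1/t$ almost everywhere, the substitution $v=u(t)$ yields
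$$\int_1^Xa(u(t))\frac{dt}t\leq\int_{u(1)}^{u(X)}a(v)\frac{dv}v\leq\int_1^Xa(v)\frac{dv}v+\|A\|_\psi\log(c\psi(X)).$$
Dividing by $\log X$, we get $M(a\circ u)\leq Ma+o(1)$. Applying $\gamma$ completes the proof.
\end{proof}

\section{Application to the classical Lidskii theorem}

The argument above does not use Lidskii's theorem for the trace class. In fact, that theorem also follows from Theorem \ref{key}.

\begin{cor}
If $T$ is of trace class, then $\Lambda_\theta(T)\to\Tr T$ as $\theta\to0$.
\end{cor}

\begin{proof}
Let $F_\theta=T\chi_{(\theta/2,\infty)}(|T|)$ and let $m_\theta$ be its rank. Then $\|T-F_\theta\|\leq\theta/2$, $\|F_\theta\|_1\leq\|T\|_1$ and $\Tr F_\theta\to\Tr T$. By dominated convergence,
$$m_\theta\theta\leq2\sum_k\min\{s_k(T),\theta/2\}\to0.$$
Now apply Theorem \ref{key}.
\end{proof}

\end{document}
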